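\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\Passes}{\mathsf{Passes}}
\newcommand{\Rounds}{\mathsf{Rounds}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\half}{\tfrac12}

\title{Sharp Pass and Round Bounds for\\ Linear Programming in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Karpov and Zhang solve linear programs with $n$ constraints and $d$ variables in $O(dr)$ streaming passes or coordinator rounds, using about $n^{1/r}$ space or communication. We determine how many passes or rounds it takes to bring this cost polynomially below $n^{1/r}$, for every $r\ge1$. In the coordinator model the answer is exactly $d(r-\half)+2$ when $d$ is even. In the streaming model it is $(d\pm O(\log d))(r-\half)$. In the plane we find the whole tradeoff: up to lower-order factors, $p$ passes cost $n^{1/p}$ space and $p$ rounds cost $n^{1/\lceil p/2\rceil}$ communication. We also reduce the number of massively parallel rounds at load about $n^\delta$ from $O(d/\delta^2)$ to $O(d/\delta)$, for all LP-type problems.
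\end{abstract}

\section{Introduction}

Many tasks on large data sets, such as linear separation and Chebyshev regression, are linear programs with few variables and very many constraints. When the constraints do not fit on one machine, an algorithm must inspect them repeatedly, and each inspection is expensive. This paper asks exactly how many inspections are needed.

\paragraph{Problem Definition.} The input is a set $S$ of $n$ halfspaces in $\R^d$. A linear objective and a bounding box are known in advance. Write $x\prec y$ if $x$ has the smaller objective value, with ties broken lexicographically. For $A\subseteq S$, let $\opt(A)$ be the least point of the box that satisfies $A$. The task is to output $x^*=\opt(S)$. We assume that $S$ is feasible; one further pass or round checks this. A \emph{word} holds one constraint or $O(\log n)$ bits.

\paragraph{Computational Models.} We use the three models of~\cite{AKZ}.
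\begin{itemize}
\item \emph{Streaming.} The algorithm scans $S$ several times in one fixed adversarial order and computes the answer from its final memory. We count passes and space.
\item \emph{Coordinator.} The set $S$ is split among $k$ sites. In a round, a coordinator without input sends a message to every site and then receives all the replies. The coordinator gives the answer. We count rounds and total communication.
\item \emph{Massively parallel computation (MPC).} The set $S$ is split evenly among $\lceil n^{1-\delta}\rceil$ machines, and $O(n^{1-\delta})$ machines are available. They exchange messages in synchronous rounds. The \emph{load} is the most that a machine sends or receives in a round.
\end{itemize}

\subsection{Our Contributions and Related Work}

Chan and Chen~\cite{CC} obtained space about $n^{1/r}$ with $O(r^{d-1})$ passes. Building on Clarkson's algorithm~\cite{Cla95}, Assadi, Karpov and Zhang~\cite{AKZ} reduced this to $O(dr)$ passes or coordinator rounds. They also gave an $O(d/\delta^2)$-round MPC algorithm, improving on Tao~\cite{Tao}. Our upper bounds are as follows.

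\begin{result}\label{res:upper}
Linear programming can be solved, with high probability, within the following bounds.
\begin{enumerate}
\item[(a)] \emph{MPC:} $(2d+1)/\delta+1$ rounds, with load $O(n^\delta d^2\log^2 n)$ words.
\item[(b)] \emph{Streaming and coordinator:} for fixed $d,p,k$, in $p$ passes or rounds, with space or communication $O\big(n^{d/(p-1+\lceil d/2\rceil)}\log^2 n\big)$ words.
\item[(c)] \emph{Streaming, $d=2$:} $p$ passes, with space $O(n^{1/p}\log n)$ words.
\end{enumerate}
\end{result}

Part (a) saves a factor $1/\delta$ over~\cite{AKZ}. For comparison with (b) and (c), a careful count shows that the method of~\cite{Cla95,AKZ} reaches cost about $n^{1/r}$ in $d(r-1)+1$ passes or rounds (Theorem~\ref{thm:meta}). It thus goes below $n^{1/r}$ at $dr+1$. Part (b) gets there about $d/2$ passes earlier. For example, it has cost $n^{1-\Omega(1)}$ with $\lfloor d/2\rfloor+2$ passes, in place of $d+1$.

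The lower bound of~\cite{AKZ} is about $n^{1/2p}$ for $p$ passes or rounds, and it does not grow with $d$. We prove lower bounds that meet Result~\ref{res:upper}.

\begin{result}\label{res:lower}
Let $d\ge2$ and $r\ge1$. An algorithm that succeeds with probability $2/3$ needs $n^{1/r}/\poly(d,r)$ bits of space or communication in each of these cases.
\begin{enumerate}
\item[(a)] \emph{Streaming:} it makes at most $\max\{(d-10\log d)(r-\half),\ \lfloor d/2\rfloor(r-\half)+1\}$ passes.
\item[(b)] \emph{Coordinator:} it uses at most $\lfloor d/2\rfloor(2r-1)+1$ rounds, even with two sites.
\end{enumerate}
The hard instances have coefficients of $O(d^2r\log n)$ bits.
\end{result}

For fixed $d$ and $r$, let $\Passes(d,r)$ be the least number of passes with which $O(n^{1/r-\eta})$ words suffice for some $\eta>0$. Define $\Rounds(d,r)$ in the same way for any fixed number $k\ge2$ of sites. At $p=d(r-1)+\lfloor d/2\rfloor+2$, the exponent in Result~\ref{res:upper}(b) is $d/(dr+1)<1/r$. The two results and Theorem~\ref{thm:meta} therefore give the following.

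\begin{corollary}
For all $d\ge2$ and $r\ge1$,
\[
(d-10\log d)(r-\half)\;<\;\Passes(d,r)\;\le\; d(r-\half)+2,
\]
and for even $d$,
\[
\Rounds(d,r)=d(r-\half)+2 .
\]
Moreover, up to $\poly(d,p,\log n)$ factors, the optimal cost in words of $p$ passes or rounds is
\begin{itemize}
\item $n^{1/p}$ in the streaming model, for $d=2$ and every $p$;
\item $n^{1/\lceil p/d\rceil}$ in the coordinator model, whenever $d$ is even and $(p-1)\bmod d\le d/2$. For $d=2$ this covers every $p$.
\end{itemize}
\end{corollary}

We do not settle the $O(\log d)$ term for streaming, the exact value of $\Rounds(d,r)$ for odd $d$ and $r\ge2$, or the exact exponent for the remaining $p$. We prove no MPC lower bound.

\paragraph{Further Related Work.} Chan and Chen~\cite{CC} proved an $n^{1/p}$ bound in the plane for a restricted class of deterministic algorithms. Guha and McGregor~\cite{GM} proved it for randomized algorithms, for a problem which, as noted in~\cite{AKZ}, has quadratic constraints. Kane et al.~\cite{KLMY} applied round elimination to planar convex set disjointness. The total communication of linear programming is studied in~\cite{VWW,BKMS,GLP}, and approximate multi-pass algorithms appear in~\cite{LSZ,CGW}.

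\section{Preliminaries}

\paragraph{Notation.} Logarithms are in base two. ``With high probability'' means with probability $1-n^{-c}$ for any chosen constant $c$. For $w:S\to\R$ and $V\subseteq S$, put $w(V)=\sum_{h\in V}w(h)$. A halfspace \emph{cuts} a set if it does not contain it.

\subsection{LP-type Problems}

An LP-type problem~\cite{MSW} is a function $f$ from the subsets of an $n$-element set $S$ to a totally ordered set. An element $h$ \emph{violates} $A$ if $f(A\cup\{h\})>f(A)$. For $A\subseteq A'$ one requires $f(A)\le f(A')$, and that $A$ and $A'$ have the same violators when $f(A)=f(A')$. A \emph{basis} of $A$ is a minimal subset of $A$ with the same value. Let $\nu$ bound the size of all bases, and fix a basis $B^*$ of $S$. The axioms imply that no element of $A$ violates a basis of $A$, and that some element of $B^*$ violates $A$ whenever $f(A)<f(S)$.

Feasible linear programs are LP-type with $f=\opt$ and $\nu\le d$. For them, every point $y\prec x^*$ of the box lies outside some halfspace of $B^*$. Hard-margin support vector machines and minimum enclosing balls have $\nu\le d+1$.

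\subsection{Nets and Triangulations}

To \emph{sample with weights} $w\ge0$ is to take each $h$ independently with probability $\min\{1,w(h)\}$. We use the standard net property of such samples~\cite{CS}.

\begin{lemma}\label{lem:net}
Fix $n^{O(\nu)}$ subsets of $S$ and sample with weights $w$. With high probability, each of these subsets $V$ that misses the sample has $w(V)\le\lambda$, where $\lambda=\Theta(\nu\log n)$.
\end{lemma}
\begin{proof}
The set $V$ is missed with probability at most $e^{-w(V)}$. Take a union bound.
\end{proof}

The lemma applies to the violator sets of all bases. With $\nu=d$ it also applies to the sets $\{h:y\notin h\}$ for $y\in\R^d$, of which there are at most $(n+1)^d$.

The \emph{bottom-vertex triangulation} of a polytope is obtained by joining its least vertex to the recursively triangulated facets that avoid this vertex. The following is a standard consequence of the upper bound theorem~\cite{McM}.

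\begin{proposition}[see~\cite{Cla88,Mat}]\label{prop:tri}
For fixed $d$, the bottom-vertex triangulation of a polytope defined by $N$ halfspaces in $\R^d$ has $O(N^{\lfloor d/2\rfloor})$ simplices.
\end{proposition}

Each simplex is specified by a chain of faces, and each face by at most $d$ constraints. For fixed $d$, the simplices can therefore be enumerated in polynomial time with $O(N)$ words.

\section{Algorithms}

\subsection{The Meta Algorithm for LP-Type Problems}

We begin with Clarkson's reweighting method~\cite{Cla95}, using the large multiplier of~\cite{AKZ}. We state it without normalized weights or failed iterations, since this form can be pipelined. Fix integers $s\ge2$ and $r$ with $s^r\ge n$, and put $T=\nu(r-1)+1$. We may assume $r\le\lceil\log n\rceil$.

\begin{quote}
\textbf{Algorithm 1.} For $t=1,\dots,T$:
\begin{enumerate}
\item Let $v_t(h)$ be the number of indices $u<t$ such that $h$ violates $B_u$.
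\item Draw independent $e_t(h)\in\{0,\dots,r-1\}$ with $\Pr[e_t(h)\ge j]=s^{-j}$ for $0\le j<r$.
\item Let $N_t=\{h: e_t(h)+v_t(h)\ge r-1\}$, and let $B_t$ be a basis of $N_t$.
\end{enumerate}
Return a basis $B_t$ of largest value.
\end{quote}

Thus $N_t$ is sampled with weights $w_t(h)=s^{v_t(h)-r+1}$.

\begin{lemma}\label{lem:meta}
Algorithm 1 is always correct. With high probability, $w_t(S)\le sT\lambda$ for all $t\le T$.
\end{lemma}
\begin{proof}
Once $v_t(h)=r-1$, the element $h$ is in every later sample and violates no further basis. Hence $\sum_{b\in B^*}v_{T+1}(b)\le\nu(r-1)<T$. Each suboptimal $B_t$ adds at least one to this sum, so some $B_t$ is optimal.

We have $w_1(S)\le s$. The violators of $B_t$ miss $N_t$, so their weight is at most $\lambda$ by Lemma~\ref{lem:net}. Therefore $w_{t+1}(S)\le w_t(S)+s\lambda$.
\end{proof}

The weights are determined by the earlier bases. An iteration thus takes one pass, or one round in which the coordinator announces the latest basis. Taking $s=\lceil n^{1/r}\rceil$ and applying a Chernoff bound to $|N_t|$ gives our baseline.

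\begin{theorem}\label{thm:meta}
With high probability, an LP-type problem can be solved in $\nu(r-1)+1$ passes with $n^{1/r}\poly(\nu,\log n)$ words of space, or in as many rounds with $(n^{1/r}+k)\poly(\nu,\log n)$ words of communication.
\end{theorem}

\subsection{Implementation in the MPC Model}

Broadcasting a basis takes about $1/\delta$ rounds, and the algorithm of~\cite{AKZ} waits for each broadcast. We run one iteration per round. A machine that has not yet seen the latest bases forwards every element that could still be sampled, and machines nearer the root discard the excess.

\begin{theorem}\label{thm:mpc}
With high probability, an LP-type problem can be solved in at most $(2\nu+1)/\delta+1$ MPC rounds with load $O(n^\delta\nu^2\log^2n)$ words.
\end{theorem}
\begin{proof}
Take $s=\lceil n^{\delta/2}\rceil$ and $r=\lceil\log_s n\rceil\le\lceil2/\delta\rceil$. Let $k=\lceil n^{1-\delta}\rceil$, and let $D\le\lceil1/\delta\rceil$ be the least positive integer with $s^{2D}\ge k$. Form a tree of fan-out at most $s^2$, with $s^{2j}$ auxiliary machines at each depth $j<D$ and the $k$ input machines at depth $D$. There are at most $2k$ auxiliary machines.

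Put $v_u=0$ and $w_u=w_1$ for $u\le1$, and define
\[
C_{t,j}=\{h:\ e_t(h)+v_{t-2j-1}(h)+2j+1\ge r-1\}.
\]
Since $v_u(h)$ grows by at most one per iteration, $N_t\subseteq C_{t,0}\subseteq C_{t,1}\subseteq\cdots$. The input machines draw the values $e_t(h)$. For every $t\le T$ we do the following.
\begin{itemize}
\item In round $t+D-1-j$, for $j=D-1,\dots,0$, each $h\in C_{t,j}$ is sent with $e_t(h)$ from depth $j+1$ to an independent uniformly random machine at depth $j$.
\item After round $t+D-1$, the root extracts $N_t$ from $C_{t,0}$ and computes $B_t$. This basis then travels down the tree, one level per round.
\end{itemize}
The schedule can be followed. Indeed, depth $j+1$ knows $B_u$ after round $u+D+j$. Before round $t+D-1-j$ it therefore knows every $B_u$ with $u\le t-2j-2$, which determines $v_{t-2j-1}$. At that time it holds $C_{t,j+1}$, or all of $S$ if $j+1=D$. The root knows $B_1,\dots,B_{t-1}$ when it computes $N_t$. The number of rounds is $T+D-1\le 2\nu/\delta+1/\delta+1$.

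Given $e_1,\dots,e_{t-1}$, the elements enter $C_{t,j}$ independently, each with probability at most $s^{2j+1}w_{t-2j-1}(h)$. When the bound of Lemma~\ref{lem:meta} holds, a machine at depth $j$ receives at most $s^2T\lambda$ of them in expectation, and $O(s^2T\lambda)$ with high probability. In a round, a machine sends a subset of its input or of the previous round's arrivals, together with at most $s^2$ copies of one basis. Finally, $s^2T\lambda=O(n^\delta\nu^2\log^2n)$.
\end{proof}

The local work consists of basis computations and violation tests, so it takes polynomial time for linear programs.

\subsection{Fewer Iterations in the Streaming and Coordinator Models}

Algorithm 1 pays separately for each of the $d$ constraints of $B^*$. However, a sample of $s$ constraints has only about $s^{\lfloor d/2\rfloor}$ cells, and finding the cell of $x^*$ would narrow down all $d$ constraints by a factor $s$ at once. We do not search for that cell directly. We rank all cells and spread the weight according to rank.

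\begin{theorem}\label{thm:cells}
Fix $d$ and $p$, and put $\gamma=d/(p-1+\lceil d/2\rceil)$. With high probability, a linear program can be solved in $p$ passes with $O(n^\gamma\log^2n)$ words of space, or in $p$ rounds with $O(kn^\gamma\log^2n)$ words of communication.
\end{theorem}

Let $s=\lceil cn^\gamma\rceil$ for a large constant $c=c(d,p)$. If $s\ge n$ we collect the whole input, so assume $s<n$.

\begin{quote}
\textbf{Algorithm 2.} Set $w_1(h)=s/n$. For $t=1,\dots,p$:
\begin{enumerate}
\item Sample $N_t$ with weights $w_t$, and put $A_t=N_1\cup\dots\cup N_t$. The \emph{cells}, fixed after the first iteration, are the simplices of the bottom-vertex triangulation of the part of the box that satisfies $N_1$.
\item For each cell $\Delta$, let $y_t(\Delta)$ be its least point satisfying $A_t$, or $\infty$ if there is none. Sort the cells by $y_t$, breaking ties in a fixed way. Give the $j$-th cell priority $\varphi_t(\Delta)=2^{-\lfloor\log j\rfloor}\ge1/j$.
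\item Let $\alpha_t(h)$ be the total priority of the cells cut by $h$. Let $\beta_t(h)$ be the total priority of the cells with $\infty\ne y_t(\Delta)\notin h$. Set
\[
w_{t+1}(h)=\max\big\{w_t(h),\ s\,\beta_t(h)\,w_t(h),\ (s^2/n)\,\alpha_t(h)\big\}.
\]
\end{enumerate}
Return $\opt(A_p)$.
\end{quote}

With high probability $|N_1|\le2s$, and we assume this. By Proposition~\ref{prop:tri} there are $M\le c_ds^{\lfloor d/2\rfloor}$ cells, where $c_d$ depends only on $d$. Their priorities sum to at most $H=1+\log M=O(\log n)$.

\begin{lemma}
With high probability, $|A_p|=O(s\log^2 n)$.
\end{lemma}
\begin{proof}
A halfspace that cuts a cell excludes one of its vertices, and all these vertices satisfy $N_1$. By Lemma~\ref{lem:net}, each cell is cut by at most $(d+1)\lambda n/s$ constraints. Hence $\alpha_t(S)\le(d+1)H\lambda n/s$. Each finite $y_t(\Delta)$ satisfies $N_t$, so the same lemma gives $\sum_h\beta_t(h)w_t(h)\le H\lambda$. Thus $w_{t+1}(S)\le w_t(S)+(d+2)sH\lambda$, and a Chernoff bound finishes the proof.
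\end{proof}

\begin{lemma}
If $c$ is large enough, then $\opt(A_p)=x^*$.
\end{lemma}
\begin{proof}
Let $L_t=\{\Delta:y_t(\Delta)\prec x^*\}$. These cells occupy the first $|L_t|$ places in iteration $t$, so each has priority at least $1/|L_t|$. Also $L_t\subseteq L_{t-1}$. Suppose that the output is wrong. Then $L_p\ne\emptyset$, because $\opt(A_p)$ lies in some cell.

Consider the clipped weights and the potential
\[
\bar w_t(h)=\min\big\{s,\max\{w_t(h),s^2/n\}\big\},\qquad \Phi_t=\prod_{b\in B^*}\bar w_t(b).
\]
Each factor is nondecreasing in $t$ and lies in $[s^2/n,s]$. Hence $\Phi_{p+1}/\Phi_2\le(n/s)^d$.

Fix $2\le t\le p$ and put $f_t=|L_t|/|L_{t-1}|\le1$. Some $b\in B^*$ excludes $y_t(\Delta)$ for at least $|L_t|/d$ cells $\Delta\in L_t$. These cells are cut by $b$ and belong to $L_{t-1}$. Therefore
\[
\beta_t(b)\ge1/d\qquad\text{and}\qquad\alpha_{t-1}(b)\ge f_t/d .
\]
The second inequality gives $w_t(b)\ge(s^2/n)f_t/d$, and so $\bar w_t(b)\le(d/f_t)\,w_t(b)$. Since $b\notin A_t$, we have $w_t(b)<1$. The first inequality then gives $\bar w_{t+1}(b)\ge(s/d)\,w_t(b)$. It follows that $\Phi_{t+1}/\Phi_t\ge sf_t/d^2$.

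The product of the $f_t$ telescopes to $|L_p|/|L_1|\ge1/M$. Thus $(s/d^2)^{p-1}/M\le(n/s)^d$, which yields
\[
s^{\,p-1+\lceil d/2\rceil}\le c_d\,d^{2p}\,n^d .
\]
This is false for large $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
It remains to implement an iteration. The weight $w_t(h)$ is an $O(\log n)$-bit rational determined by $h$ and $N_1,\dots,N_{t-1}$. We compute it by enumerating the cells, and find each rank by a second enumeration. The cells are never stored, and the time is polynomial for fixed $d$ and $p$. An iteration thus takes one pass, or one round in which the coordinator sends the latest sample to all sites.
\end{proof}

\subsection{Streaming in the Plane}

\begin{theorem}\label{thm:plane}
With high probability, a two-dimensional linear program can be solved in $p$ passes with $O(n^{1/p}\log n)$ words.
\end{theorem}

Let $\xi^*$ be the abscissa of $x^*$. We need the side test of Megiddo and Dyer~\cite{Meg,Dyer}, which also underlies the planar algorithm of~\cite{CC}.

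\begin{lemma}\label{lem:side}
Given $\xi$, one scan of $S$ in any order finds the sign of $\xi^*-\xi$ using $O(1)$ words.
\end{lemma}
\begin{proof}
Among the constraints $x_2\ge ax_1+b$ that maximize $a\xi+b$, keep the two with extreme slopes. Do the symmetric thing for the constraints $x_2\le ax_1+b$, and keep the tightest vertical constraint in each direction. In a thin open strip around the line $x_1=\xi$, the kept constraints imply all others. Let $x'$ be their optimum. If $x'\ne x^*$, every point of the segment $[x',x^*)$ precedes $x^*$ and satisfies the kept constraints, so the segment avoids the strip. In either case $x'_1-\xi$ has the required sign.
\end{proof}

Sampling and testing in separate passes would cost two passes for each factor $n^{1/p}$. We overlap them by starting each test as soon as its abscissa is known.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We may assume $p\le\lceil\log n\rceil$. Put $s=\lceil n^{1/p}\rceil$, and number the arrivals in all passes by $\tau=1,\dots,pn$. In pass $j$, \emph{mark} each arrival independently with probability $s^{j-p}$. Let $K_\tau$ be the intersection of the box with all constraints marked up to time $\tau$. Let $I_\tau$ be the smallest closed interval, possibly a point, that contains $\xi^*$ and whose endpoints are abscissas of vertices of $K_0,\dots,K_\tau$. Put
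\[
\Delta_\tau=K_\tau\cap(I_\tau\times\R),
\]
and treat negative indices as $0$. The sets $\Delta_\tau$ decrease, contain $x^*$, and have at most four vertices. After time $\tau$ the algorithm holds $I_{\tau-n}$, $\Delta_{\tau-n}$, and a queue of those constraints marked during $(\tau-n,\tau]$ that cut $\Delta_{\tau-n}$.

\emph{Maintenance.} Suppose that a marked constraint $h$ arrives at time $\tau$. The stored data determine $K_{\tau-1}$ and $K_\tau$ over $I_{\tau-1-n}$. The constraint $h$ creates at most two new vertices over the interior of this interval, and we start a side test for each. Other new vertices cannot affect $I_\tau$. By time $\tau+n$ these tests have seen all of $S$. We then remove $h$ from the queue and compute $I_\tau$ and $\Delta_\tau$ from $I_{\tau-1}$, $\Delta_{\tau-1}$, $h$ and the outcomes.

If $h$ contains the stored set $\Delta$ at any earlier moment, we drop $h$ and its tests. In that case $h\supseteq\Delta_{\tau-1}$, so $K_\tau$ and $K_{\tau-1}$ agree over $I_{\tau-1}$. Thus $I_\tau=I_{\tau-1}$ and $\Delta_\tau=\Delta_{\tau-1}$, and nothing is lost.

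\emph{Output.} Every constraint is marked in the last pass. Hence the least point of the final stored set $\Delta$ that satisfies the queue is $x^*$.

\emph{Space.} The window $(\tau-n,\tau]$ consists of at most two intervals of stream positions, each within one pass. Let $J$ be one of them, in pass $j$. If $j=1$, it has $O(s+\log n)$ marks. Otherwise let $v$ be a vertex of $\Delta_{\tau-n}$, and let $V$ be the set of constraints in $J$ that exclude $v$. Pass $j-1$ had scanned $J$ by time $\tau-n$, so it marked nothing in $V$. There are $O(n^4)$ possible sets $V$, and Lemma~\ref{lem:net} gives $|V|s^{j-1-p}=O(\log n)$. By Chernoff and union bounds, all such sets receive $O(s\log n)$ marks in pass $j$. Every queued constraint excludes one of the four vertices, so the queue has size $O(s\log n)$.
\end{proof}

\section{Lower Bounds}

We define a pointer-chasing problem on several trees, bound its communication complexity, and then encode it as a linear program in two ways. Throughout, a \emph{digit} is an element of $\{0,\dots,m-1\}$, and $m\ge d$.

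\subsection{The Tree Relay Problem}

A \emph{schedule} consists of trees, which are distributed among players, and steps $1,\dots,T$. Step $t$ has a set $R_t$ of trees that \emph{read} it. There are also \emph{owners} $o_1,\dots,o_{T+1}$, which are trees with $o_t\notin R_t$ and $o_{t+1}\in R_t$. Some steps may be declared \emph{tagged}.

Every tree reads $r$ steps. It is a complete $m$-ary tree of depth $r$ whose levels below the root correspond to these steps in order. A node on the level of step $t$ has a \emph{label}. The label contains a digit if the tree is $o_{t+1}$, and it contains a \emph{tag} from a fixed finite set if step $t$ is tagged. The root of $o_1$ also holds a digit. We require that $o_t$ and the trees with nonempty labels at step $t$ all belong to different players. Let $i_t$ be the player who holds $o_t$. Then $i_{t+1}\ne i_t$.

\paragraph{The Input Distribution.} The root of $o_1$ gets a uniform digit $a_1$, and every tree starts at its root. For $t=1,\dots,T$, each tree in $R_t$ moves to child number $a_t$ of its current node. The nodes so reached are \emph{special}. The new special node of $o_{t+1}$ gets a fresh uniform digit $a_{t+1}$. At a tagged step, the tags of the new special nodes are drawn from a joint distribution that may depend on $a_1,\dots,a_t$ and on the earlier special tags. The only requirement is:
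\begin{equation}\label{eq:tag}
\text{given this past, each single tag is within total variation distance $4/m$ of uniform.}
\end{equation}
All other labels are independent and uniform. Each player sees the labels of their own trees, and the goal is to find $a_{T+1}$.

\paragraph{Connection to Linear Programming.} The path to a leaf specifies a digit $a'_t$ for every $t$ that its tree reads or owns, together with the tags on that path. We call this the \emph{view} of the leaf. The view of a special leaf is correct. Any other leaf \emph{deviates} at some step $t$ read by its tree: it has $a_t'\ne a_t$, while its digits and tags for the steps before $t$ are correct.

A schedule is \emph{realized in dimension $d$} if there are a fixed objective and box in $\R^d$, and a constraint for each leaf depending only on its tree and view, such that the resulting program is always feasible and its optimum determines $a_{T+1}$.

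\subsection{Communication Complexity of Tree Relay}

A \emph{staged protocol} is a blackboard protocol with $T+1$ stages in which player $i_t$ is silent during stage $t$. The other players may interact freely. The output is a function of the blackboard.

\begin{lemma}\label{lem:cc}
Let $N=\sum_t|R_t|$. A deterministic staged protocol with at most $2^C$ transcripts succeeds with probability at most $1/m+N\theta$, where $\theta=5/m+\sqrt{(C+\log m)/m}$.
\end{lemma}

The induction follows the analysis of pointer chasing by Nisan and Wigderson~\cite{NW}; see also~\cite{Yeh}. The additional issue is that the special tags may jointly reveal the past. Because transcripts are rectangles, only the marginals of the tags will matter.

\begin{proof}
Let $G_t$ consist of $a_1,\dots,a_{t-1}$ and the special tags of the steps before $t$. In experiment $\mathcal E_t$ we generate $(G_t,a_t)$ as above and place these values at their nodes, but make all other labels independent and uniform. Thus $\mathcal E_{T+1}$ is the true distribution. In $\mathcal E_t$, the players' inputs are independent given $(G_t,a_t)$, and only the law of player $i_t$'s input depends on $a_t$.

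Let $\Pi_t$ be the blackboard after stage $t$, and let $\sP_t$ be the law of $(G_t,\Pi_t,a_t)$ in $\mathcal E_t$. We show that $\sP_t$ is within total variation distance $\eta_t=\theta\sum_{u<t}|R_u|$ of a law of the form $\sQ_t(g,\pi)/m$, under which $a_t$ is uniform and independent of the rest. The case $t=T+1$ proves the lemma. The case $t=1$ holds because $i_1$ is silent in stage $1$. Assume the statement for $t$.

\emph{Most children are nearly unknown.} The inputs that give $\Pi_t=\pi$ form a product of sets $X_i(\pi)$, one per player. For $i\ne i_t$, let $F_i(g,\pi)$ be the probability of $X_i(\pi)$ in $\mathcal E_t$ given $G_t=g$. Call $(g,\pi)$ \emph{good} if all these probabilities are at least $2^{-C}/m$. There are at most $2^C$ values of $\pi$, so the other pairs have total $\sP_t$-probability at most $1/m$.

Fix a good pair, and let $i$ range over the players with nonempty labels at step $t$. None of them is $i_t$, and each has exactly one such tree. Let $\Lambda_{i,a}$ be the label of child $a$ of that tree's current node. Given $g$, these $m$ labels are independent and uniform. Define
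\[
\rho_{i,a}(\ell)=\frac{\Pr[X_i(\pi)\mid g,\ \Lambda_{i,a}=\ell]}{F_i(g,\pi)},\qquad
D_{i,a}=\mathop{\mathbb E}_{\ell\text{ uniform}}\big(1-\rho_{i,a}(\ell)\big)_+ .
\]
By Bayes' rule, $D_{i,a}$ is the distance from uniform of $\Lambda_{i,a}$ given $g$ and $X_i(\pi)$. Conditioning on $X_i(\pi)$ lowers the joint entropy of the $m$ labels by at most $\log(1/F_i)\le C+\log m$. Subadditivity of entropy, Pinsker's inequality and Jensen's inequality give
\begin{equation}\label{eq:avg}
\frac1m\sum_aD_{i,a}\le\sqrt{(C+\log m)/m}.
\end{equation}

\emph{Placing the next special labels.} Let $\kappa(\ell\mid g,a)$ be the law of the special labels $\ell=(\ell_i)_i$ of step $t$. In $\mathcal E_{t+1}$, the probability of $G_t=g$, $\Pi_t=\pi$, $a_t=a$ and labels $\ell$ is
\[
\sP'(g,\pi,a,\ell)=\sP_t(g,\pi,a)\,\kappa(\ell\mid g,a)\prod_i\rho_{i,a}(\ell_i).
\]
Compare this with the law $\sQ'(g,\pi,a,\ell)=\sQ_t(g,\pi)\,\kappa(\ell\mid g,a)/m$. On good pairs,
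\[
\min\{\sP',\sQ'\}\ \ge\ \min\{\sP_t,\sQ_t/m\}\cdot\kappa(\ell\mid g,a)\cdot\Big(1-\sum_i\big(1-\rho_{i,a}(\ell_i)\big)_+\Big).
\]
Sum over all good $(g,\pi)$ and all $a,\ell$. The term $1$ contributes at least $1-\eta_t-1/m$. By~\eqref{eq:tag}, the $\kappa$-average of the $i$-th subtracted term is at most $D_{i,a}+4/m$. For these terms, bound the minimum by $\sQ_t/m$ and use~\eqref{eq:avg}. The sum is then at least $1-\eta_t-|R_t|\theta$. Hence $\sP'$ and $\sQ'$ are within distance $\eta_{t+1}$. Under $\sQ'$, the digit $a_{t+1}$ is uniform and independent of $(G_{t+1},\Pi_t)$.

\emph{Running the next stage.} In $\mathcal E_{t+1}$, the inputs are independent given $(G_{t+1},a_{t+1},\Pi_t)$, and only the law of the silent player $i_{t+1}$'s input depends on $a_{t+1}$. So $\Pi_{t+1}$ arises from $(G_{t+1},\Pi_t)$ by a random map that ignores $a_{t+1}$. Applying this map to $\sP'$ and $\sQ'$ does not increase their distance, and proves the statement for $t+1$.
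\end{proof}

\subsection{The Hard Instances for Two Players}

As in the two-curve instances of~\cite{AKZ}, pointers will be encoded on convex curves. Put $\eps=1/(100m^3)$ and
\[
g_b(y,w)=w-2by+b^2 .
\]
This affine function vanishes on the tangent to the parabola $w=y^2$ at $y=b$, and
\begin{equation}\label{eq:g}
g_b(y,w)-g_a(y,w)=(a-b)^2+2(a-b)(y-a).
\end{equation}
Near the point $(a,a^2)$, a wrong value $b$ thus creates slack. Later digits will act at smaller scales, so they cannot use this slack up. Both constructions use the box $[-2m^2,2m^2]^d$.

\begin{lemma}\label{lem:two}
For even $d$, there is a two-player schedule with $d$ trees and $T=d(r-\half)+1$ steps that is realized in dimension $d$.
\end{lemma}
\begin{proof}
\emph{The schedule.} There are $d/2$ consecutive blocks. Each has one tree for each of the players $1$ and $2$, and there are no tags. In an \emph{ordinary} step, one tree of the block is the owner and the other is the reader. Block $1$ has $2r$ ordinary steps. Each later block has an \emph{entry} step, read by both of its trees and owned by a tree of the previous block, followed by $2(r-1)$ ordinary steps. The owners $o_1,\dots,o_{T+1}$ alternate between the two players. Every tree reads $r$ steps, and $T=2r+(d/2-1)(2r-1)$ as claimed.

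\emph{The constraints.} Put $\delta_t=\eps^{t^2}$. Block $j$ has variables $y_j,w_j$. The view of a leaf in this block contains a digit for every step of the block. From these digits we build two affine functions $U_1,U_2$. In block $1$ start with $(U_1,U_2)=(y_1,w_1)$. In a later block, with entry digit $b$, start with
\[
U_1=g_b(y_j,w_j)+(y_j-b)/2,\qquad U_2=g_b(y_j,w_j)-(y_j-b)/2 .
\]
For each ordinary step $t$ in turn, with owning player $i$, reading player $i'$ and digit $b=a'_t$, update simultaneously
\begin{equation}\label{eq:upd}
U_i\leftarrow U_i-b\delta_t,\qquad U_{i'}\leftarrow U_{i'}-\eps^t(2bU_i-b^2\delta_t).
\end{equation}
A leaf of player $i$ gives the constraint $U_i\ge0$, using the final $U_i$. There is one exception. If $\tau-1$ is the last step of the block, the leaves of $o_\tau$ use the right-hand side $\delta_\tau\,g_{a'_\tau}(y_{j+1},w_{j+1})$, or $\delta_\tau a'_\tau$ when $\tau=T+1$. The objective is to minimize $y_1+w_1$.

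\emph{The special constraints.} The inverse of~\eqref{eq:upd} is
\begin{equation}\label{eq:inv}
U_i^{\rm old}=U_i^{\rm new}+b\delta_t,\qquad
U_{i'}^{\rm old}=U_{i'}^{\rm new}+\eps^t(2bU_i^{\rm new}+b^2\delta_t).
\end{equation}
At the start of a later block, $g_b=(U_1+U_2)/2$ and $y_j-b=U_1-U_2$. Working backward through the blocks, we find a unique point $\hat x$ at which all $d$ special constraints are tight. Working forward and using $b\ge0$, we see that the objective is a constant plus a combination of their slacks with positive coefficients. So $\hat x$ is the unique optimum, provided that it is feasible.

From now on we evaluate at $\hat x$. With the correct digits, backward induction using~\eqref{eq:inv} shows that
\begin{equation}\label{eq:size}
0\le U_1,U_2\le m\delta_{t+1}\qquad\text{just after step }t .
\end{equation}
Here the starting values of a later block count as the values just after its entry step. It follows that $\hat x$ determines all the digits in order. An entry digit is the integer nearest to $y_j$. An ordinary digit is $\lfloor U_i/\delta_t\rfloor$, where $U_i$ is the owner's value before step $t$. The same formula with the final $U_i$ gives $a_{T+1}$. The point $\hat x$ also lies in the box.

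\emph{Feasibility.} Consider a leaf that deviates at step $t$, with digit $b\ne a=a_t$. Put $B=1$ if $t$ is an entry step, and $B=\delta_t$ otherwise. We claim that just after step $t$, its player's function is at least $\eps^tB/3$, and $|U_1|,|U_2|\le2m^2B$.

For an entry step, \eqref{eq:g} and~\eqref{eq:size} show that the two functions are within $4m^2\eps$ of $(a-b)^2\pm(a-b)/2$, which gives the claim. For an ordinary step, the owner's value before the step is $a\delta_t+\rho$ with $0\le\rho\le m\delta_{t+1}$. After the step it is $(a-b)\delta_t+\rho$. The reader's new value exceeds the correct one by $\eps^t\big((a-b)^2\delta_t+2(a-b)\rho\big)$. With~\eqref{eq:size} this again gives the claim.

For $u>t$ we have $\delta_u\le\eps^uB$. As long as $|U_1|,|U_2|\le3m^2B$, step $u$ therefore changes each function by at most $8m^3\eps^uB$. The right-hand side of the constraint is at most $2m^2\delta_\tau\le2m^2\eps^\tau B$. These amounts total at most $16m^3\eps^{t+1}B<\eps^tB/3$. So the bound $3m^2B$ persists, and the constraint holds at $\hat x$.
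\end{proof}

\subsection{The Hard Instances for Many Players}

Fix an order of the players in the stream. Call step $t$ a \emph{descent} if $i_{t+1}$ comes before $i_t$. Each descent will cost a pass. With two players, only about half of the steps are descents. If $q$ players pass the pointer around a cycle, almost all steps are descents, but our encoding of a cycle takes $2q$ variables. Either way a factor two is lost.

We recover this factor by reusing variables. A finished cycle leaves half of its variables free to move by small amounts, and a cycle half as long can run in them. Its constraints must be centered at the current values of these variables, which encode the earlier digits. We therefore supply the centers through tags, masked so that each tag alone is almost uniform.

\begin{lemma}\label{lem:many}
Let $d\ge2$ and $d>10\log d$. There is a schedule with at most $d$ trees, one per player, that is realized in dimension $d$ and has at least $(d-10\log d)(r-\half)$ descents in a suitable order.
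\end{lemma}
\begin{proof}
\emph{The schedule.} The hypothesis implies $\log d>5$. Let $q_1$ be the largest even integer at most $d/2-3\log d$, and let $q_{j+1}$ be the largest even integer at most $q_j/2$. Let $q_1,\dots,q_K$ be the positive terms, and let $Q$ be their sum. Then $2\le K\le\log d$ and $Q\le2q_1\le d$. Summing $q_j\le2q_{j+1}+2$ over $j\le K$ gives $Q\ge2q_1-2K$.

Phase $j$ has trees $(j,1),\dots,(j,q_j)$, with the second index taken cyclically. A \emph{lap} consists of $q_j$ steps, the $e$-th of which is owned by $(j,e)$ and read by $(j,e+1)$. Phase $1$ has $r$ laps. Phase $j\ge2$ has a tagged entry step $\tau_j$, owned by $(j-1,1)$ and read by all trees of phase $j$, followed by $r-1$ laps. Put $o_{T+1}=(K,1)$, $\tau_1=0$ and $\tau_{K+1}=T+1$.

Order the trees in decreasing lexicographic order. Every step other than the last step of a lap is a descent. So there are at least $(Q-K)(r-1)+q_1-1$ descents. This is enough, because
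\[
Q-K\ge d-9\log d-4\ge d-10\log d,\qquad q_1-1\ge d/2-3\log d-3\ge(d-10\log d)/2 .
\]

\emph{Variables and tags.} All phases share the variables $X_1,\dots,X_{2q_1}$. Each phase $j\ge2$ also has six variables $y_j,w_j,Z_{j,0},\dots,Z_{j,3}$. This makes at most $d$ in all.

\emph{Link} $e$ of phase $j$ joins trees $(j,e)$ and $(j,e+1)$, and uses the variables $X_e$ and $X_{q_j+e}$. Its value is
\[
A_{j,e}=\sum_t a_t\eps^t,
\]
summed over the $e$-th steps of the laps of phase $j$. Each of its two trees reads or owns all these steps.

Let $j\ge2$ and $v\le2q_j$. Then $v\le q_l$ for all $l<j$, and we put $O_{j,v}=\sum_{l<j}A_{l,v}$. This is a multiple of $\eps^T$ in $[0,1)$. Give $v$ the color $c_j(v)=(v\bmod2)+2\cdot\mathbf 1[v>q_j]$. At step $\tau_j$, draw masks $z_{j,0},\dots,z_{j,3}$ independently and uniformly from the multiples of $\eps^T$ in $[0,m)$. Define the \emph{shares}
\[
\sigma_{j,v}=O_{j,v}+z_{j,c_j(v)} .
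\]
The special tag of a tree lists the shares of the four variables used by its two links. The tag set consists of all quadruples of multiples of $\eps^T$ in $[0,m+1)$. Since $q_j$ is even, the four variables have different colors. Given the past, the four shares are therefore independent, and each is within distance $1/(m+1)$ of uniform. This proves~\eqref{eq:tag}.

\emph{The constraints.} Define local coordinates by $Y_{1,v}=X_v$ and, for $j\ge2$, by $Y_{j,v}=X_v+Z_{j,c_j(v)}-\sigma_{j,v}$. Put $\omega_j=\eps^{(2T+1)j}$ and
\begin{align*}
\Phi_{j,e}&=\omega_j\,g_{A_{j,e}}(Y_{j,e},Y_{j,q_j+e}),\\
\Psi_j&=\omega_{j-1}\,g_{E_j}(y_j,w_j)\ \text{ with }E_j=a_{\tau_j}\eps^{\tau_j}\quad(j\ge2),\qquad\Psi_1=0,\\
\Gamma_j&=q_{j+1}\Psi_{j+1}\quad(j<K),\qquad
\Gamma_K=-\omega_{K+1}\big(Y_{K,1}-A_{K,1}-a_{T+1}\eps^{T+1}\big).
\end{align*}
A leaf of tree $(j,e)$ gives the constraint
\begin{equation}\label{eq:con}
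\Psi_j+\Phi_{j,e-1}-\Phi_{j,e}-\mathbf 1[e=1]\,\Gamma_j\ \ge\ 0,
\end{equation}
with all digits and shares taken from its own view. The objective is to minimize $X_1+Z_{K,1}$.

Adding all special constraints cancels everything except $-\Gamma_K\ge0$. So every feasible point has objective value at least
\[
\sigma_{K,1}+A_{K,1}+a_{T+1}\eps^{T+1}.
\]
Reduced modulo $\eps^T$, this number determines $a_{T+1}$. It remains to find a feasible point $\hat x$ that attains it.

\emph{The point $\hat x$.} Set $Z_{j,c}=z_{j,c}$ and $(y_j,w_j)=(E_j,E_j^2)$. With the correct shares we then have $Y_{j+1,e}=Y_{j,e}-A_{j,e}$ for $e\le2q_{j+1}$. For $j=K,\dots,1$ in turn, choose the still unassigned variables among $X_1,\dots,X_{2q_j}$ so that
\[
Y_{j,e}=A_{j,e}+\rho_{j,e},\qquad Y_{j,q_j+e}=A_{j,e}^2+2A_{j,e}\rho_{j,e}\qquad(e\le q_j).
\]
For $e\le2q_{j+1}$ the number $\rho_{j,e}=Y_{j+1,e}$ is already fixed. We take $\rho_{K,1}=a_{T+1}\eps^{T+1}$, and $\rho_{j,e}=0$ in all other cases. There is no conflict, since $q_j+e>2q_{j+1}$. With correct digits and shares, every $\Phi$, $\Psi$ and $\Gamma$ vanishes at $\hat x$. So $\hat x$ satisfies the special constraints and attains the value above.

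Since $(m-1)\eps^u+m\eps^{u+1}\le m\eps^u$ and $Y_{j,q_j+e}\le Y_{j,e}^2$, backward induction on $j$ gives
\begin{equation}\label{eq:rho}
0\le\rho_{j,e}\le m\eps^{\tau_{j+1}},\qquad 0\le Y_{j,v}\le m\eps^{\tau_j+1}.
\end{equation}
In particular, $\hat x$ lies in the box.

\emph{Feasibility.} We use two estimates at $\hat x$. First, evaluate a term $\Phi$ or $\Psi$, with leading factor $\omega$, using correct shares and digits that are first wrong at step $t$. Let $A$ and $A'$ be the correct and the wrong subscript of $g$. By~\eqref{eq:g} the term equals $\omega(A-A')(A-A'+2\rho)$, where $\rho=\rho_{j,e}$ for $\Phi_{j,e}$ and $\rho=0$ for $\Psi_j$. Here $(1-m\eps)\eps^t\le|A-A'|\le m\eps^t$, and $0\le\rho\le m\eps^{t+1}$ by~\eqref{eq:rho}. Hence the term lies in
\begin{equation}\label{eq:range}
\big[\,\omega\eps^{2t}/2,\ \ 2m^2\omega\eps^{2t}\,\big].
\end{equation}
Second, with arbitrary shares each local coordinate has absolute value at most $m+2$. So for every view,
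\begin{equation}\label{eq:crude}
|\Phi_{j,e}|\le3m\,\omega_j,\qquad|\Gamma_K|\le3m\,\omega_{K+1}.
\end{equation}

Now let a leaf of $(j,e)$ deviate at step $t$. If $t=\tau_j$, then $\Psi_j\ge\omega_{j-1}\eps^{2T}/2=\omega_j/(2\eps)$. By~\eqref{eq:range} and~\eqref{eq:crude}, each of the other three terms of~\eqref{eq:con} has absolute value at most $3m\omega_j$. So the constraint holds.

Otherwise $t$ is a step of link $e-1$. Then the shares are correct, $\Psi_j=0$, and $\Phi_{j,e-1}\ge\omega_j\eps^{2t}/2$. Any wrong digit in $\Phi_{j,e}$ or $\Gamma_j$ belongs to a step after $t$. By~\eqref{eq:range} and~\eqref{eq:crude},
\[
|\Phi_{j,e}|+\mathbf 1[e=1]\,|\Gamma_j|\le\big(2(d+1)m^2\eps^2+3m\eps\big)\,\omega_j\eps^{2t}<\omega_j\eps^{2t}/2 .
\]
The constraint holds in this case too.
\end{proof}

\subsection{Lower Bounds for Linear Programming in Big Data Models}

Take $m=\lfloor(n/d)^{1/r}\rfloor$. Each construction has at most $dm^r\le n$ constraints. We repeat constraints and add unused variables as needed; for odd $d$ we apply Lemma~\ref{lem:two} to $d-1$. In both schedules $T\le N\le dr$, and the coefficients have $O(T^2\log m)=O(d^2r\log n)$ bits.

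We may assume that $m$ exceeds a sufficiently large fixed polynomial in $d$ and $r$, since the bounds below are otherwise trivial. By averaging, we fix the randomness of an algorithm so that it succeeds with probability $2/3$ on the input distribution. If it yields a staged protocol, Lemma~\ref{lem:cc} gives
\begin{equation}\label{eq:C}
C=\Omega\big(m/(dr)^2\big)=n^{1/r}/\poly(d,r).
\end{equation}
Making messages self-delimiting costs only a constant factor and an additive $\poly(d,r)$.

\begin{theorem}\label{thm:lbs}
Let $d\ge2$ and $r\ge1$. A streaming algorithm for $d$-dimensional linear programming that succeeds with probability $2/3$ and makes
\[
p\le\max\big\{(d-10\log d)(r-\half),\ \lfloor d/2\rfloor(r-\half)+1\big\}
\]
passes uses at least $n^{1/r}/\poly(d,r)$ bits of space.
\end{theorem}
\begin{proof}
One of our schedules has at least $p$ descents. For the first bound this is Lemma~\ref{lem:many}. For the second, use Lemma~\ref{lem:two} and put player $i_1$ last. Then there are $\lfloor(T+1)/2\rfloor$ descents, and $(T+1)/2=\lfloor d/2\rfloor(r-\half)+1$.

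The players run the algorithm in stream order, each writing the memory on the blackboard after their turn. Stage $1$ ends just before the first turn of $i_1$. Stage $t+1$ begins with the turn of $i_t$ that ended stage $t$, and ends just before the next turn of $i_{t+1}$. Every descent moves this boundary to the next pass. The turn that would end stage $T+1$ therefore lies in pass $p+1$ or later, so the whole execution is a staged protocol. It writes at most $pd$ memory states, and~\eqref{eq:C} applies.
\end{proof}

\begin{theorem}\label{thm:lbc}
Let $d\ge2$ and $r\ge1$. A coordinator algorithm for $d$-dimensional linear programming that succeeds with probability $2/3$ and uses at most $\lfloor d/2\rfloor(2r-1)+1$ rounds communicates at least $n^{1/r}/\poly(d,r)$ bits, even with two sites.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:two} with the players as sites. The algorithm has at most $T$ rounds. The coordinator's messages are determined by the earlier replies, and replies within a round do not depend on each other. Write the round-$t$ reply of $i_t$ at the start of stage $t+1$, which is allowed because $i_t\ne i_{t+1}$. Write the other round-$t$ reply at the end of stage $t$. This is a staged protocol, and~\eqref{eq:C} applies.
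\end{proof}

\end{document}
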